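# Graph Laplacian approximation of Laplace–Beltrami operators: exact size and limit law of the uniform error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ independent points are drawn from a density on a closed $d$-dimensional submanifold $M$ of $\mathbf R^m$. Let $\Delta_{h,n}$ be their graph Laplacian at bandwidth $h$, and $\mathcal L$ the weighted Laplace–Beltrami operator that it approximates. For an arbitrary class $\mathcal F$ of uniformly smooth functions we study
$$D_{n,h}=\sup_{f\in\mathcal F}\sup_{p\in M}|\Delta_{h,n}f(p)-\mathcal Lf(p)|.$$
For kernels of bounded variation we find the almost sure size of $D_{n,h}$, simultaneously in $h$, with the exact constant and a relative remainder $O(\log\log n/\log n)$ that cannot be improved. For smooth enough classes this includes the bandwidths at which bias and noise balance. For smooth kernels we also find the limit distribution of $D_{n,h}$, a question left open by Giné and Koltchinskii. When the bias is of smaller order than the noise, the limit is the Gumbel law for every class containing a nonconstant function, with an explicit centering.

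## 1. Introduction

Spectral methods for data lying on a manifold use the Laplacian of a weighted graph on the sample in place of the Laplace–Beltrami operator. Let $M\subset\mathbf R^m$ be a smooth compact submanifold without boundary, of dimension $d\ge1$, with volume measure $\mu$. Let $X,X_1,X_2,\dots$ be i.i.d. with law $dP=\rho\,d\mu$. Given a radial kernel $K(y)=k(\|y\|)$, the graph Laplacian and its limit are
$$\Delta_{h,n}f(p)=\frac1{nh^{d+2}}\sum_{i=1}^nK\Big(\frac{X_i-p}h\Big)(f(X_i)-f(p)),\qquad \mathcal Lf=c_K\Big(\frac\rho2\Delta_Mf+\langle\nabla\rho,\nabla f\rangle\Big),$$
where $c_K=\int_{\mathbf R^d}K(y)y_1^2\,dy$. For uniform sampling and the Gaussian kernel $K(y)=(4\pi)^{-d/2}e^{-\|y\|^2/4}$, one has $\mathcal L=\Delta_M/\mu(M)$.

Consistency goes back to Belkin and Niyogi [5] and to Hein, Audibert and von Luxburg [14]. Singer [17] found the pointwise orders of the bias and the variance for smooth $f$. For uniform sampling, the Gaussian kernel and classes bounded in $C^3$, Giné and Koltchinskii [12, Theorem 5.1] proved that $D_{n,h_n}=O(\varepsilon_{n,h_n})$ a.s., where
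$$\varepsilon_{n,h}=\frac{r_h}{\sqrt{nh^{d+2}}},\qquad r_h=\sqrt{2d\log(1/h)},$$
provided that $\varepsilon_{n,h_n}\to0$ and $h_n=o(\varepsilon_{n,h_n})$. They stated the limit of $D_{n,h_n}/\varepsilon_{n,h_n}$ without proof (their Theorem 5.2), and left aside the limit distribution. Guérin, Nguyen and Tran [13] obtained the upper bound $O(\varepsilon_{n,h_n}+h_n)$ for $C^2$ densities and kernels of bounded variation. Related concentration bounds are in Calder and García Trillos [7] and in Bae and Polonik [4], who also give Berry–Esseen bounds. Akwei, Rogers and Teplyaev [1] extend the central limit theorem at a fixed point.

We prove two main results. To describe them, put
$$\kappa=\int_{\mathbf R^d}K(y)^2y_1^2\,dy,\qquad V_f(p)=\sqrt{\kappa\rho(p)}\,\nabla f(p),\qquad \sigma=\sup_{f,p}\|V_f(p)\|,$$
and let $\mathcal F$ be bounded in $C^s$, $2<s\le5$. Theorem 5.2 states that almost surely, simultaneously for all $h\le1$ with $nh^d\ge(\log n)^8$,
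$$D_{n,h}=\sup_{f,p}\Big(\varepsilon_{n,h}\|V_f(p)\|+h^2|Bf(p)|\Big)+O\Big(\frac{\log\log n}{\log n}(\varepsilon_{n,h}+h^2)+h^{s-2}\Big).$$
Here $B$ is a fourth order differential operator, replaced by $0$ if $s\le4$. The case $s=3$ contains the rates and the constant quoted above from [12] and [13], under the kernel assumption of [13]. The case $s>4$ gives the exact error at the best bandwidth.

Theorem 6.3 states that, for smooth kernels,
$$\Pr\big\{\sqrt{nh^{d+2}}\,D_{n,h}\le u\big\}=\exp\Big(-\gamma\frac{r_h^d}{h^d}\int_M\Pr\Big\{\sup_f\big|\langle V_f(p),Z_p\rangle+\sqrt{nh^{d+6}}Bf(p)\big|>u\Big\}d\mu(p)\Big)+o(1)$$
uniformly in $u$, under conditions on $h=h_n$ given there. Here $Z_p$ is standard normal in $T_pM$, and $\gamma$ depends only on the kernel and $d$. The process $f\mapsto\langle V_f(p),Z_p\rangle$ is the pointwise limit found in [12, Theorem 4.2]. We know of no earlier limit distribution for $D_{n,h}$, even for a single $f$.

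The reduction to the linear term of Taylor's formula comes from [12]. Blocking and Poissonization are the usual route to laws of the logarithm for kernel estimators [9, 11], and uniformity in the bandwidth was developed in [10]. The distributional result follows the plan of Bickel and Rosenblatt [6], with the Gaussian approximation of [8]. The closest result on Gaussian extremes that we know is Qiao's [16], for unit variance fields and their Euclidean norms on manifolds. A general class $\mathcal F$ leads instead to convex functions of a Gaussian vector field that need not be smooth and that vary with $p$ and $n$. The main new step is an excursion estimate uniform over such functions (Lemma 6.1). It builds on the classical description of high peaks as paraboloids that occur in a Poisson manner [2, 15].

## 2. Geometric preliminaries

We regard $T_pM$ as a linear subspace of $\mathbf R^m$, with orthogonal projection $\Pi_p$, and identify it isometrically with $\mathbf R^d$ when $p$ is fixed. Write $M(p,t)=\{x\in M:\|x-p\|\le t\}$. Let $\mathbb B_t$ be the closed ball of radius $t$ in $\mathbf R^d$, and $\omega_d$ the volume of $\mathbb B_1$. The following form of Morse's lemma gives coordinates in which the kernel is exactly radial.

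**Proposition 2.1.** *There are $t_0>0$ and maps $\chi_p$, smooth jointly in $(p,w)\in TM$, that send $\mathbb B_t\subset T_pM$ diffeomorphically onto $M(p,t)$ for $t\le2t_0$ and satisfy*
$$\|\chi_p(w)-p\|=\|w\|,\qquad \chi_p(w)=\exp_p\big(w+O(\|w\|^3)\big)=p+w+O(\|w\|^2).$$
*The density of $\mu$ in these coordinates is $J_p(w)=1+O(\|w\|^2)$. All the bounds are uniform in $p$.*

*Proof.* By [12, Proposition 2.2], the smooth function $E_p(v)=\|\exp_pv-p\|^2$ equals $\|v\|^2+O(\|v\|^4)$, and the density of $\mu$ in normal coordinates is $1+O(\|v\|^2)$. Hence $E_p(v)=\langle A_p(v)v,v\rangle$, where
$$A_p(v)=\int_0^1(1-t)D^2E_p(tv)\,dt=I+O(\|v\|^2).$$
The map $v\mapsto w=A_p(v)^{1/2}v=v+O(\|v\|^3)$ has a smooth inverse $v_p(w)$ on a ball whose radius is independent of $p$. Set $\chi_p(w)=\exp_pv_p(w)$. Since $M$ is compact and embedded, $M(p,2t_0)$ lies in the range of $\chi_p$ for all $p$ when $t_0$ is small. The assertions follow. □

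In particular, $\mu(M(p,t))=\omega_dt^d(1+O(t^2))$, and the law of $\|X-p\|$ has a density on $[0,2t_0]$ that is bounded uniformly in $p$.

We denote by $C^s$ the space of functions whose derivatives of order $\lceil s\rceil-1$ are Hölder with exponent $s+1-\lceil s\rceil$, normed by means of a finite atlas. For integer $s$ this is a Lipschitz condition.

## 3. Approximation of the Laplacian by kernel averages

The following assumptions are in force from now on, with $s\in(2,5]$ fixed.

* $\mathcal F$ is a nonempty bounded subset of $C^s$, and $\rho\in C^{s-1}$. The density may vanish.
* $k:[0,\infty)\to\mathbf R$ has bounded variation, $k(\infty)=0$, $\kappa>0$, and $\int t^{d+s}|dk|(t)<\infty$. Here $|dk|$ is the Stieltjes measure of the total variation function of $k$.

Since $|k(t)|\le|dk|([t,\infty))$, we have
$$|k(t)|\le C(1+t)^{-d-s},\qquad\int_{\mathbf R^d}|K(y)|(1+\|y\|)^s\,dy<\infty.\tag{3.1}$$
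The letters $c,C$ denote positive nonrandom constants that do not depend on $n,h,p$ or $f\in\mathcal F$.

Put $F(w)=(f(\chi_p(w))-f(p))\,\rho(\chi_p(w))J_p(w)$. The first factor vanishes at $0$, so multiplying the Taylor expansions gives
$$F(w)=\sum_{1\le j<s}F_j(w)+O(\|w\|^s),$$
where $F_j$ is a homogeneous polynomial of degree $j$ with bounded coefficients. Define
$$Bf(p)=\int_{\mathbf R^d}K(y)F_4(y)\,dy\quad\text{if }s>4,\qquad Bf=0\quad\text{if }s\le4.$$
When $s>4$, $Bf$ involves at most four derivatives of $f$ and three of $\rho$. Thus the functions $Bf$ are uniformly bounded and uniformly Hölder, with exponent $\alpha=s-4$. When $s\le4$ we put $\alpha=1$. Let $\Delta_hf(p)=E\Delta_{h,n}f(p)$.

**Theorem 3.1.** *For $0<h\le1$,*
$$\sup_{f,p}|\Delta_hf(p)-\mathcal Lf(p)-h^2Bf(p)|\le Ch^{s-2}.$$

*Proof.* Outside $M(p,t_0)$ the kernel is $O(h^{d+s})$, by (3.1). Therefore
$$\Delta_hf(p)=h^{-2}\int_{\|y\|\le t_0/h}K(y)F(hy)\,dy+O(h^{s-2})=\sum_{1\le j<s}h^{j-2}\int_{\mathbf R^d}KF_j+O(h^{s-2}).$$
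The second equality uses (3.1), which also gives $\int_{\|y\|>t_0/h}|K|\,\|y\|^j\le Ch^{s-j}$. The terms with odd $j$ vanish. By Proposition 2.1,
$$F_2(w)=\tfrac12\rho(p)\operatorname{Hess}f(p)(w,w)+\langle\nabla f(p),w\rangle\langle\nabla\rho(p),w\rangle,$$
and so $\int KF_2=\mathcal Lf(p)$. □

## 4. Linear approximation of graph Laplacians

We show here that the random part of the error is, to the accuracy needed, the derivative of $f$ along a single random vector field. Put
$$a_n=\big((\log n)^8/n\big)^{1/d},\qquad b_n=n^{-1/(d+2s)},\qquad\beta_{n,h}=\sqrt{nh^{d+6}},$$
$$\phi_{p,h}(x)=K\Big(\frac{x-p}h\Big)\Pi_p\frac{x-p}h\,1\{\|x-p\|\le t_0\},\qquad \xi_{n,h}(p)=\frac1{\sqrt{nh^d}}\sum_{i=1}^n\big(\phi_{p,h}(X_i)-P\phi_{p,h}\big).$$

Consider the functions
$$x\mapsto K(y)Q(y)1\{\|x-p\|\le t\}\quad\text{and}\quad x\mapsto|K(y)|\,\|y\|^s1\{\|x-p\|\le t\},\qquad y=\frac{x-p}h,\tag{4.1}$$
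where $p\in M$, $1/n\le h\le1$, $0\le t\le t_0$, and $Q$ is a linear form of norm at most $1$ or a monomial of degree less than $s$. By (3.1) and Proposition 2.1, these functions $g$ are uniformly bounded and satisfy
$$P|g|+Pg^2\le Ch^d.\tag{4.2}$$
Let $\mathcal G_n$ consist of these functions and their pairwise differences.

**Lemma 4.1.** *Almost surely, for all large $n$, all $g\in\mathcal G_n$ and all $0\le j<j'\le2n$,*
$$\Big|\sum_{j<i\le j'}(g(X_i)-Pg)\Big|\le C\Big(\sqrt{(j'-j)Pg^2\log n}+\log n\Big).$$

*Proof.* Let $g,g'$ be two functions of the same type in (4.1) whose parameters, including the linear form, differ by at most $\delta=n^{-11}$. On $M$ we have $\|y\|\le Cn$ and $\|y-y'\|\le Cn^2\delta$. Thus $|g-g'|$ vanishes off $M(p',2t_0)$, and on that set it is at most
$$Cn^7\Big(\delta+|dk|\big([\|y'\|-Cn^2\delta,\|y'\|+Cn^2\delta]\big)+1\big\{\big|\|x-p'\|-t'\big|\le2\delta\big\}\Big).$$
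This envelope has $P$-integral at most $Cn^9\delta$, by Fubini's theorem and the bounded density of $\|X-p'\|$.

Hence $\mathcal G_n$ is covered by $n^C$ brackets $[g_-,g_+]$ with $P(g_+-g_-)\le1/n$. After truncation, their endpoints are uniformly bounded. For $g$ in such a bracket, $Pg_\pm^2\le Pg^2+C/n$, and the centered sum for $g$ lies between those for $g_-$ and $g_+$ up to an error of $2$. Apply Bernstein's inequality to all the endpoints and all $j,j'$. For large $C$ the total exceptional probability is at most $n^{-2}$, and the Borel–Cantelli lemma applies. □

**Proposition 4.2.** *Almost surely, for all large $n$ and all $h\in[a_n,1]$, $p\in M$, $f\in\mathcal F$, we have $\|\xi_{n,h}(p)\|\le C\sqrt{\log n}$ and*
$$\Big|\sqrt{nh^{d+2}}\big(\Delta_{h,n}f(p)-\mathcal Lf(p)\big)-\langle\nabla f(p),\xi_{n,h}(p)\rangle-\beta_{n,h}Bf(p)\Big|\le C\Big(h\sqrt{\log n}+\sqrt{nh^{d+2s-2}}\Big).\tag{4.3}$$

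*Proof.* By Lemma 4.1 and (4.2), each function (4.1) with $h\ge a_n$ satisfies
$$(nh^d)^{-1/2}\Big|\sum_{i\le n}(g(X_i)-Pg)\Big|\le C\sqrt{\log n}.\tag{4.4}$$
This gives the bound on $\xi_{n,h}$.

By Theorem 3.1 it remains to expand $\sqrt{nh^{d+2}}(\Delta_{h,n}f-\Delta_hf)(p)$. Discarding the points outside $M(p,t_0)$ changes each of the two operators by $O(h^{s-2})$. Extend $f$ to $\mathbf R^m$ by composing with the nearest point projection onto $M$ and multiplying by a smooth cutoff. The extensions are bounded in $C^s(\mathbf R^m)$, and their gradient at $p\in M$ is $\nabla f(p)$. So
$$f(x)-f(p)=\langle\nabla f(p),x-p\rangle+\sum_{2\le|a|<s}c_a(f,p)(x-p)^a+O(\|x-p\|^s)$$
with bounded coefficients $c_a$.

The linear term contributes $\langle\nabla f(p),\xi_{n,h}(p)\rangle$. By (4.4), the term of index $a$ contributes $O(h^{|a|-1}\sqrt{\log n})$. If $g$ is the second function in (4.1), with $t=t_0$, the remainder contributes at most
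$$Ch^{s-1}(nh^d)^{-1/2}\Big(\sum_{i\le n}g(X_i)+nPg\Big)\le Ch^{s-1}\sqrt{nh^d},$$
by (4.2) and (4.4). □

## 5. Uniform approximation: almost sure behavior

We first prove a law of the logarithm for $\xi_{n,h}$ that holds near every point and in every direction. Let $e_n=\log\log n/\sqrt{\log n}$.

**Proposition 5.1.** *Fix $A\ge4$. Almost surely, for all large $n$, all $h\in[a_n,b_n]$ and all $p\in M$:*

(i) $\|\xi_{n,h}(p)\|\le\sqrt{\kappa\rho(p)}\,r_h+Ce_n$;

(ii) *for each unit vector $v\in T_pM$ there is $q\in M(p,(\log n)^{-A})$ with $\langle v,\xi_{n,h}(q)\rangle\ge\sqrt{\kappa\rho(p)}\,r_h-Ce_n$.*

*Proof.* Let $\bar n=2^j$, and consider $\bar n\le n\le2\bar n$ and $a_{2\bar n}\le h\le b_{\bar n}$. Put $L=\log\bar n$, $\ell=L^4$ and $\delta=\ell^{-d-3}$. Then $nh^d\ge L^8/2$ and $r_h\asymp\sqrt L$.

Define $\phi^*_{p,h}$ and $\xi^*_{n,h}$ by replacing $t_0$ with $\ell h$. Proposition 2.1 and (3.1) give, for $\|v\|\le1$,
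$$h^{-d}P\langle v,\phi^*_{p,h}\rangle^2=\kappa\rho(p)\|\Pi_pv\|^2+O(1/\ell).\tag{5.1}$$

*Reduction to a grid.* Suppose that $|n-n'|\le\delta\bar n$, $|h-h'|\le\delta h'$ and $\|p-p'\|\le\delta h'$. We claim that
$$P\|\phi_{p,h}-\phi^*_{p',h'}\|^2\le Ch^d/\ell.$$
The integral off $M(p',\ell h')$ is at most $Ch^d\int_{\|y\|>\ell/2}K^2\|y\|^2\le Ch^d/\ell$. On $M(p',\ell h')$, with $t=\|x-p'\|/h'$, the difference has norm at most
$$C\ell\,|dk|([t-C\delta\ell,t+C\delta\ell])+C\delta\ell.$$
Its square has integral at most $Ch^d\ell^{d+2}\delta=Ch^d/\ell$, which proves the claim.

Apply Lemma 4.1, with $\bar n$ for $n$, to this difference and to the summands with index between $n$ and $n'$. The normalizing factors have ratio $1+O(\delta)$. Thus, almost surely for large $j$, all such parameters satisfy
$$\|\xi_{n,h}(p)-\xi^*_{n',h'}(p')\|\le C/L.\tag{5.2}$$
Also $\sqrt{\rho(p)}\,r_h-\sqrt{\rho(p')}\,r_{h'}=O(1/L)$.

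Let $n'$ run through a $\delta\bar n$-net, $h'$ through a geometric progression of ratio $1+\delta$, $p'$ through a $\delta h'$-net of $M$, and $v'$ through a $\delta$-net of the unit sphere of $T_{p'}M$. There are at most $L^C$ values of $h'$, and for each of them at most $L^C(h')^{-d}$ triples $(n',p',v')$. We now work on this grid and drop the primes.

*Upper bound.* Let $\tau^2$ be the left side of (5.1), so that $\tau=\sqrt{\kappa\rho(p)}+O(L^{-2})$. With $x=d\log(1/h)+A_1\log L$, Bernstein's inequality gives
$$\Pr\big\{\langle v,\xi^*_{n,h}(p)\rangle>\tau\sqrt{2x}+Cx(nh^d)^{-1/2}\big\}\le h^dL^{-A_1}.$$
The threshold equals $\sqrt{\kappa\rho(p)}\,r_h+O(e_n)$. For large $A_1$ these probabilities add up to $O(j^{-2})$ over the grid. The norm of a tangent vector is at most $(1-\delta)^{-1}$ times its largest inner product with a vector of the net. So (i) follows from the Borel–Cantelli lemma and (5.2).

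*Lower bound.* We use a Cramér type estimate. Let $T$ be a centered compound Poisson variable of variance $1$, with jumps bounded by $b$. If $x\ge1$ and $bx^3$ is small enough, then
$$\Pr\{T>x\}\ge cx^{-1}e^{-x^2/2}.\tag{5.3}$$
To see this, note that $\log Ee^{xT}=x^2/2+O(bx^3)$. Under the law $\Pr_x$ tilted by $e^{xT}$, the variable $T$ is a shifted compound Poisson variable with mean $x+O(bx^2)$, variance $1+O(bx)$ and jumps bounded by $b$. By the Berry–Esseen theorem, its Kolmogorov distance from the normal law with mean $x$ and variance $1$ is $O(bx^2)$. Hence $\Pr_x\{x<T\le x+1/x\}\ge c/x$, and undoing the tilt gives (5.3).

At points with $\rho(p)\le2L^{-2}$, assertion (ii) follows from (i) with $q=p$. So fix a grid element $(n,h,p,v)$ with $\rho(p)\ge L^{-2}$. Put $\varrho=\frac12(\log2\bar n)^{-A}$, and choose $3\ell h$-separated points $q_1,\dots,q_J\in M(p,\varrho)$ with $J\ge c(\varrho/\ell h)^d$.

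Replace the sample by a Poisson process of intensity $nP$, keeping the same centering and normalization. The variables $T_i=\langle v,\xi^*_{n,h}(q_i)\rangle$ become independent. By (5.1), their standard deviations satisfy
$$\tau_i=\sqrt{\kappa\rho(p)}+O(L^{-2})\ge c/L.$$
The jumps of $T_i/\tau_i$ are therefore $O(L^{-3})$, and (5.3) applies with $x^2=r_h^2-2A_2\log L$. For large $A_2$,
$$\Pr\{T_i\le\tau_ix\text{ for all }i\}\le\exp\big(-cJx^{-1}h^dL^{A_2}\big)\le e^{-L^2}.$$

Conditioning the Poisson process to have $n$ points restores the original sample, and multiplies this bound by at most $e\sqrt n$. The resulting bounds are summable over the grid and over $j$. Since $\tau_ix=\sqrt{\kappa\rho(p)}\,r_h+O(e_n)$, assertion (ii) follows from the Borel–Cantelli lemma, (5.2) and (i). □

The first main result concerns the deterministic quantity
$$R_{n,h}=\sup_{f\in\mathcal F}\sup_{p\in M}\Big(\varepsilon_{n,h}\|V_f(p)\|+h^2|Bf(p)|\Big).$$

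**Theorem 5.2.** *Under the assumptions of Section 3 there is a constant $C$ such that, almost surely, for all large $n$ and all $h\in[a_n,1]$,*
$$|D_{n,h}-R_{n,h}|\le C\,\frac{\log\log n}{\log n}\,(\varepsilon_{n,h}+h^2)+Ch^{s-2}.\tag{5.4}$$

*Proof.* If $h>b_n$, then $\sqrt{\log n/(nh^{d+2})}\le h^{s-2}$. By Proposition 4.2, both $D_{n,h}$ and $R_{n,h}$ then equal $h^2\sup_{f,p}|Bf(p)|+O(h^{s-2})$.

Let $h\le b_n$, write $\beta=\beta_{n,h}$, and put
$$S=\sup_{f,p}|\langle\nabla f(p),\xi_{n,h}(p)\rangle+\beta Bf(p)|.$$
Proposition 5.1(i) gives $S\le\sqrt{nh^{d+2}}R_{n,h}+Ce_n$.

For the reverse bound fix $f$ and $p$. If $\nabla f(p)\ne0$, apply Proposition 5.1(ii) with $A=\max(4,1/\alpha)$ and $v=\pm\nabla f(p)/\|\nabla f(p)\|$, choosing the sign so that $\pm Bf(p)\ge0$. If $\nabla f(p)=0$, take $q=p$. Since $\nabla f$ is Lipschitz and $Bf$ is $\alpha$-Hölder,
$$|\langle\nabla f(q),\xi_{n,h}(q)\rangle+\beta Bf(q)|\ge r_h\|V_f(p)\|+\beta|Bf(p)|-Ce_n-C\beta/\log n.$$
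Thus $|S-\sqrt{nh^{d+2}}R_{n,h}|\le C(e_n+\beta/\log n)$. Combine this with (4.3), divide by $\sqrt{nh^{d+2}}$, and use $r_h\asymp\sqrt{\log n}$. □

**Corollary 5.3.** *Let $\sigma>0$. The following hold almost surely.*

(a) *Let $h_n\to0$ with $h_n\ge a_n$. The bandwidths may depend on the data. Then $D_{n,h_n}\to0$ if and only if $nh_n^{d+2}/\log(1/h_n)\to\infty$. If $h_n^{\min(s-2,2)}=o(\varepsilon_{n,h_n})$, then $D_{n,h_n}/\varepsilon_{n,h_n}\to\sigma$.*

(b) *If $s>4$ and $\sup_{f,p}|Bf(p)|>0$, then for a small enough constant $h_0>0$,*
$$\lim_{n\to\infty}\Big(\frac n{\log n}\Big)^{\frac2{d+6}}\inf_{a_n\le h\le h_0}D_{n,h}=\min_{t>0}\ \sup_{f,p}\Big(t^2|Bf(p)|+\sqrt{\frac{2d}{(d+6)t^{d+2}}}\;\|V_f(p)\|\Big).$$

*Proof.* Part (a) follows from (5.4), because $R_{n,h}=\sigma\varepsilon_{n,h}+O(h^2)$.

In (b) we have $R_{n,h}\asymp\varepsilon_{n,h}+h^2$. Hence $D_{n,h}/R_{n,h}=1+O(\log\log n/\log n+h^{s-4})$, and this ratio is eventually at least $1/2$ on $[a_n,h_0]$. Put $h=t(\log n/n)^{1/(d+6)}$. Then $(n/\log n)^{2/(d+6)}R_{n,h}$ converges to the displayed supremum, uniformly for $t$ in compact subsets of $(0,\infty)$. It is uniformly large outside a large compact set, since $h^2$ increases and $\varepsilon_{n,h}$ decreases with $h$. □

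## 6. Uniform approximation: limit distributions

In this section we also assume:

**(S)** $\rho>0$ on $M$, the kernel $K$ is $C^\infty$ on $\mathbf R^m$, and $K$ and each of its derivatives decay exponentially.

On $\mathbf R^d$ put $\psi(y)=\kappa^{-1/2}K(y)y$. For a unit vector $\theta$ let $\psi_\theta=\langle\theta,\psi\rangle$, and define
$$\Sigma_\theta=\int_{\mathbf R^d}\nabla\psi_\theta\nabla\psi_\theta^{T},\qquad\gamma=(2\pi)^{-d/2}\sqrt{\det\Sigma_\theta}.$$
The matrix $\Sigma_\theta$ is positive definite, because a nonzero $L^2$ function cannot be constant in a direction. Its eigenvalues do not depend on $\theta$, by rotation invariance. For the Gaussian kernel they are $\frac34,\frac14,\dots,\frac14$, so that $\gamma=\sqrt3\,(8\pi)^{-d/2}$.

Let $W_0$ be white noise on $\mathbf R^d$. The local model for $\xi_{n,h}$ is the smooth stationary vector field
$$\zeta(t)=\int\psi(y-t)\,W_0(dy).$$
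Its covariance $\mathsf C(t)=E\zeta(t)\zeta(0)^T$ is even, because $\psi$ is odd. It satisfies
$$\mathsf C(t)=I-\tfrac12H(t)+O(\|t\|^3),\qquad \|\mathsf C(t)\|_{\rm op}\le1-c\min(\|t\|,1)^2,\tag{6.1}$$
where $H(t)$ is symmetric, quadratic in $t$, and $\theta^TH(t)\theta=t^T\Sigma_\theta t$.

The first formula in (6.1) is Taylor's, and it implies the second near $0$. Also $\mathsf C(t)\to0$ at infinity. If $\|\mathsf C(t)\|_{\rm op}=1$ for some $t\ne0$, equality in the Cauchy–Schwarz inequality gives $\psi_\theta(\cdot-t)=\psi_{\theta'}$ for two unit vectors. Then $\psi_{\theta'}$ is odd about both $0$ and $t$, hence periodic, which is impossible for a nonzero $L^2$ function. Compactness completes the proof of (6.1).

Let $Z$ be standard normal in $\mathbf R^d$, and $\bar F(x)=\Pr\{\|Z\|>x\}$. We will use
$$\bar F(x)\sim\frac{x^{d-2}e^{-x^2/2}}{2^{d/2-1}\Gamma(d/2)}\quad(x\to\infty),\qquad\bar F(u-y/u)\le Cu^de^{-u^2/2+y}\quad(u\ge1,\ y\ge0).\tag{6.2}$$
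By a *gauge* we mean a function $N(z)=\max_{v\in\mathcal V}\langle v,z\rangle$, where $\mathcal V$ is a compact set containing $0$.

**Lemma 6.1.** (a) *For $u\ge2$, $\Pr\{\max_{\mathbb B_{2/u}}\|\zeta\|>u-1/u\}\le Cu^de^{-u^2/2}$.*

(b) *Let $N$ be a gauge on $\mathbf R^d$ with $\max_{\|z\|=1}N(z)=1$. Let $1/2\le a\le2$ and $1\le T\le u^5$. Let $Y$ be a continuous process on $\mathbb B_T$ such that*
$$\Pr\{\max_{\mathbb B_T}|Y-N(\zeta)|>u^{-2}\}\le e^{-u^2}.$$
*Put $Y^*=\max_{\mathbb B_{a/u}}Y$, and let $\mathcal A$ be an event with*
$$\{Y^*>u,\ Y<Y^*\text{ on }\mathbb B_T\setminus\mathbb B_{a/u}\}\subset\mathcal A\subset\{Y^*>u,\ Y\le Y^*\text{ on }\mathbb B_1\}.$$
*Then, as $u\to\infty$, uniformly in $N,a,T,Y$ and $\mathcal A$,*
$$\Pr(\mathcal A)=(1+o(1))\,\gamma\,\omega_da^d\Pr\{N(Z)>u\}.$$

*Proof.* Write $z=\zeta(0)$ and $\zeta(t)=\mathsf C(t)z+\tilde\zeta(t)$. The field $\tilde\zeta$ is independent of $z$ and vanishes at $0$. By (6.1), $G:=D\tilde\zeta(0)=D\zeta(0)$. Let $\Theta$ be the $C^2$ norm of $\tilde\zeta$ on $\mathbb B_T$. Borell's inequality on unit balls gives
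$$\Pr\{\Theta>x\}\le CT^de^{-cx^2}.$$
On $\mathbb B_{2/u}$ we have $\|\zeta\|\le\|z\|+2\Theta/u$. Taking $T=1$, conditioning on $\Theta$ and using (6.2) proves (a).

*A good event.* For (b), put $L=\log u$. Call a probability negligible if it is $o(u^{-1}e^{-u^2/2})$. The set $\mathcal V$ lies in the unit ball and contains a unit vector. Hence $N$ is $1$-Lipschitz, and negligible probabilities are $o(\Pr\{N(Z)>u\})$.

By (6.2), the event $\{\|z\|>u+L^2/u\}$ has negligible probability. So does, for each fixed $C_0$, the event $\{\Theta>L,\ \|z\|>u-C_0(1+\Theta)/u\}$, since its probability is at most
$$Cu^de^{-u^2/2}E[e^{C_0\Theta};\Theta>L]\le u^Ce^{-u^2/2-cL^2}.$$
Let $\Omega$ be the event
$$\max_{\mathbb B_T}|Y-N(\zeta)|\le u^{-2},\qquad\Theta\le L,\qquad u-L^2/u\le N(z)\le\|z\|\le u+L^2/u.$$
If $\Theta\le L$ and $\|z\|\le2u$, then $\|\zeta-z\|\le CL/u$ on $\mathbb B_{2/u}$. Together with the preceding bounds, this shows that both
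$$\{Y^*>u\}\setminus\Omega\quad\text{and}\quad\{N(z)>u-C_0/u\}\setminus\Omega\tag{6.3}$$
have negligible probability.

*Shape of the peak.* We work on $\Omega$. If $\|t\|\ge L^2/u$ and $\tau=\min(\|t\|,1)$, then for large $u$ (6.1) gives
$$Y(t)\le\|z\|(1-c\tau^2)+L\tau+u^{-2}\le u+L^2/u-\tfrac c2u\tau^2<u.\tag{6.4}$$
If $t=x/u$ with $\|x\|\le L^2$, then
$$w:=\zeta(t)-z=\frac{Gx}u-\frac{H(x)z}{2u^2}+O\Big(\frac{L^6}{u^2}\Big),\qquad\|w\|\le\frac{CL^4}u.$$

Although $N$ need not be differentiable, it is almost linear on this scale. Let $\theta=z/\|z\|$, and let $v_0,v_1\in\mathcal V$ attain the maxima defining $N(z)$ and $N(z+w)$. Both satisfy
$$\langle v_i,z\rangle\ge N(z)-2\|w\|\ge\|z\|-CL^4/u.$$
Hence $\|v_i-\theta\|^2\le2-2\langle v_i,\theta\rangle\le CL^4/u^2$. Since $\langle v_0,w\rangle\le N(z+w)-N(z)\le\langle v_1,w\rangle$, we get
$$N(z+w)=N(z)+\langle\theta,w\rangle+O(L^6/u^2).$$
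Put $q_\theta(x)=\frac12x^T\Sigma_\theta x$ and $x_*=\Sigma_\theta^{-1}G^T\theta$. Then $\|x_*\|\le CL$, and
$$u\big(Y(x/u)-N(z)\big)=q_\theta(x_*)-q_\theta(x-x_*)+O(L^6/u),\qquad\|x\|\le L^2.\tag{6.5}$$

Let $\delta=u^{-1/3}$, so that $L^6/u=o(\delta^2)$, and define
$$\mathcal A_\pm=\big\{\|x_*\|\le a\pm\delta,\ N(z)>u-(q_\theta(x_*)\pm\delta)/u\big\}.$$
By (6.5), every maximizer of $x\mapsto Y(x/u)$ on $\mathbb B_{L^2}$ is within $o(\delta)$ of $x_*$, and the maximum is $N(z)+(q_\theta(x_*)+o(\delta))/u$. With (6.4) this gives
$$\mathcal A_-\cap\Omega\subset\mathcal A\cap\Omega\subset\mathcal A_+.$$
By (6.3), it remains to evaluate $\Pr(\mathcal A_\pm)$.

*The probability.* Given $\theta$, the variables $\|z\|$ and $x_*$ are independent, and $x_*$ has density $\gamma e^{-q_\theta(x)}$. Thus, with $\bar F(\infty)=0$,
$$\Pr(\mathcal A_\pm)=\gamma\,E\int_{\mathbb B_{a\pm\delta}}e^{-q_\theta(x)}\,\bar F\Big(\frac{u-(q_\theta(x)\pm\delta)/u}{N(\theta)}\Big)dx,\qquad\Pr\{N(Z)>u\}=E\,\bar F\Big(\frac u{N(\theta)}\Big).$$
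The directions with $N(\theta)<1-\delta$ contribute negligibly to both expressions. For the other directions, (6.2) shows that the integrand is $(1+o(1))\bar F(u/N(\theta))$, uniformly. This proves (b). □

From now on $h=h_n\in[a_n,b_n]$ is nonrandom and $r=r_{h_n}$. Thus $h^d=e^{-r^2/2}$ and $r^2\asymp\log n$.

Call a sequence of functions $N_n$ on $M\times\mathbf R^m$ *admissible* if each $N_n(p,\cdot)$ is a gauge and
$$N_n(p,z)=N_n(p,\Pi_pz)\le C\|z\|,\qquad|N_n(p,z)-N_n(q,z)|\le C\|p-q\|^\alpha\|z\|.$$
Put $\nu_n(p)=\max_{\|z\|=1}N_n(p,z)$ and $\nu_n=\max_p\nu_n(p)$. With $\theta$ uniform on the unit sphere of $T_pM$, define
$$\Lambda[N_n]=\gamma\frac{r^d}{h^d}\int_M\Pr\{N_n(p,Z_p)>r\}\,d\mu(p)=\gamma\frac{r^d}{h^d}\int_ME\,\bar F\Big(\frac r{N_n(p,\theta)}\Big)d\mu(p).\tag{6.6}$$

We need two properties of this functional. First, $\Lambda[N_n]\to0$ if $\nu_n\le1/2$, while for $\nu_n\ge1/2$,
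$$\log\Lambda[N_n]=\tfrac12r^2(1-\nu_n^{-2})+O(\log r).\tag{6.7}$$
For the upper bounds, the integrand is at most $\bar F(r/\nu_n)$. For the lower bound, the integrand is at least $\Pr\{Z_1>r/\nu_n(p)\}$, and $\nu_n(p)\ge\nu_n-r^{-2}$ on a ball of radius $cr^{-2/\alpha}$.

Second, suppose that $\Lambda[N_n]\to\Lambda\in(0,\infty)$, so that $r/\nu_n=r+O(r^{-1}\log r)$ by (6.7). Then, for fixed $x\in\mathbf R$,
$$N_n'=\Big(1+\frac{x+o(1)}{r^2}\Big)N_n\ \text{ uniformly}\quad\Longrightarrow\quad\Lambda[N_n']\to e^x\Lambda.\tag{6.8}$$
Indeed, the pairs $(p,\theta)$ with $N_n(p,\theta)<1-1/r$ contribute at most $C(r/h)^d\bar F(r+\frac12)=o(1)$ to either functional. For the remaining pairs $r/N_n=r+O(1)$, and the ratio of the integrands tends uniformly to $e^x$ by (6.2).

**Proposition 6.2.** *If $N_n$ is admissible and $\Lambda[N_n]\to\Lambda\in(0,\infty)$, then*
$$\Pr\Big\{\max_{p\in M}N_n\Big(p,\frac{\xi_{n,h}(p)}{\sqrt{\kappa\rho(p)}}\Big)\le r\Big\}\to e^{-\Lambda}.$$

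*Proof.* The claim concerns all admissible sequences, and multiplying $N_n$ by $1+o(r^{-2})$ does not change $\Lambda$, by (6.8). We may therefore ignore changes in the maximum that are $o(1/r)$ in probability.

*Step 1: Gaussian approximation.* Let $\ell=(\log n)^2$ and $K_\ell(y)=K(y)\varphi(\|y\|/\ell)$, where $\varphi$ is smooth, equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Set
$$g_p(x)=(\kappa\rho(p)h^d)^{-1/2}K_\ell\Big(\frac{x-p}h\Big)\Pi_p\frac{x-p}h.$$
By (S), $\xi_{n,h}(p)/\sqrt{\kappa\rho(p)}$ differs by $O(1/n)$ from $\hat\xi(p)=n^{-1/2}\sum_{i\le n}(g_p(X_i)-Pg_p)$.

Let $W$ be the isonormal process on $L^2(P)$, and put $\eta(p)=W(g_p)$, coordinatewise. The Gaussian field $\eta(p)-W(1)Pg_p$ has the covariance of $\hat\xi$. Its second term can be ignored at the end, since $\|Pg_p\|\le Ch^{d/2}$.

The field $\hat\xi$ is bounded and Lipschitz with constant $n^C$. The same holds for the Gaussian field with probability tending to one, by the Sobolev and Markov inequalities applied to the smooth field $\sqrt\rho\,\eta$. So we may replace $M$, and the sets $\mathcal V\subset T_pM$ defining the gauges, by nets of cardinality at most $n^C$, changing the maxima by $O(1/n)$. The events in question then become hyperrectangles for at most $n^C$ variables $\langle v,\hat\xi(p)\rangle$, with $v\in T_pM$ of unit length. These have variance $1+o(1)$, and $\|g_p\|\le Ch^{-d/2}$.

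We use the following case of [8, Proposition 2.1]. Let $U_1,\dots,U_n$ be i.i.d. centered vectors in $\mathbf R^J$, $J\ge3$, $n\ge4$, whose coordinates are bounded by $b$ and have variances in $[1/2,2]$. Then $n^{-1/2}\sum U_i$ and the centered Gaussian vector with the same covariance give every hyperrectangle the same probability, up to $C(b^2\log^7(Jn)/n)^{1/6}$.

In our case this error is at most $C((\log n)^7/nh^d)^{1/6}\to0$. It therefore suffices to prove that $\Pr\{\max_MY\le r\}\to e^{-\Lambda}$ for
$$Y(p)=N_n(p,\eta(p)).$$
Note that $Y(p)$ depends only on the restriction of $W$ to $M(p,\ell h)$.

*Step 2: local coupling.* Fix $p$ and write $x=\chi_p(hy)$. Division by $(h^d\rho(x)J_p(hy))^{1/2}$ maps $L^2(\mathbb B_{5\ell},dy)$ isometrically into $L^2(P)$. This turns $W$ into a white noise $W_0$ on $\mathbb B_{5\ell}$, which we extend independently to $\mathbf R^d$. For $\|t\|\le4\ell$,
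$$\eta(\chi_p(ht))=\int\psi_{p,t}\,dW_0,\qquad\psi_{p,t}(y)=(h^d\rho(x)J_p(hy))^{1/2}g_{\chi_p(ht)}(x)\,1\{\|y\|\le5\ell\}.$$
On this range,
$$\frac{x-\chi_p(ht)}h=y-t+O(h\ell^2),\qquad\Pi_{\chi_p(ht)}=\Pi_p+O(h\ell),\qquad\frac{\rho(x)J_p(hy)}{\rho(\chi_p(ht))}=1+O(h\ell).$$
Hence $\|\psi_{p,t}-\psi(\cdot-t)\|_{L^2}\le h\ell^C$. Both functions are Lipschitz in $t$, as elements of $L^2$, with constant $\ell^C$.

By the inequalities of Dudley and Borell, outside an event of probability at most $e^{-2r^2}$, all $\|t\|\le4\ell$ satisfy $\|\eta(\chi_p(ht))-\zeta(t)\|\le\sqrt h$ and $\|\zeta(t)\|\le r^2$. Admissibility then gives, for large $n$ and all $p$,
$$\Pr\Big\{\max_{\|t\|\le4\ell}|Y(\chi_p(ht))-N_n(p,\zeta(t))|>r^{-3}\Big\}\le e^{-2r^2}.\tag{6.9}$$

Put $u_p=r/\nu_n(p)$, so that $u_p\ge r-Cr^{-1}\log r$. By (6.9) and Lemma 6.1(a), with $u=\min(u_p,r+1)$,
$$\Pr\Big\{\max_{M(p,h/r)}Y>r\Big\}\le Cr^de^{-\min(u_p,r+1)^2/2}\le r^Ch^d.\tag{6.10}$$

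*Step 3: the mean number of peaks.* Call $q$ a *peak* if $Y(q)>r$ and $q$ is the lexicographically largest maximizer of $Y$ on $M(q,3\ell h)$. Distinct peaks are more than $3\ell h$ apart. Their number $\Xi$ is zero exactly when $\max_MY\le r$.

Let $\mathcal A_p$ be the event that $M(p,h/r)$ contains a peak. This ball contains at most one, so Fubini's theorem gives
$$E\,\Xi=(1+o(1))\frac{r^d}{\omega_dh^d}\int_M\Pr(\mathcal A_p)\,d\mu(p).$$
The points with $u_p>r+1$ contribute $O(r^{2d}e^{-r})$, both here and in (6.6), by (6.10) and (6.2).

At the other points $u_p/r\to1$ uniformly. There we apply Lemma 6.1(b) to the process $Y(\chi_p(h\,\cdot))/\nu_n(p)$, the gauge $N_n(p,\cdot)/\nu_n(p)$ and the event $\mathcal A_p$, with $u=u_p$, $a=u_p/r$ and $T=4\ell$. The hypotheses hold by (6.9) and the definition of a peak. We obtain
$$\Pr(\mathcal A_p)=(1+o(1))\gamma\omega_d\Pr\{N_n(p,Z_p)>r\}$$
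uniformly. Hence $E\,\Xi\to\Lambda$.

*Step 4: Poisson approximation.* Take a maximal $(h/r)$-separated set $\{p_j\}$ and a Borel partition of $M$ into cells $Q_j\subset M(p_j,h/r)$. There are at most $C(r/h)^d$ cells. Let $I_j$ indicate that $Q_j$ contains a peak, so that $\Xi=\sum I_j$.

Write $i\sim j$ if $\|p_i-p_j\|\le10\ell h$. Each index has at most $r^C$ such neighbors. Since $I_j$ depends only on $W$ restricted to $M(p_j,5\ell h)$, it is independent of the family $(I_i)_{i\not\sim j}$. In this situation the Chen–Stein bound [3, Theorem 1] reads
$$\big|\Pr\{\Xi=0\}-e^{-E\Xi}\big|\le\sum_{i\sim j}EI_i\,EI_j+\sum_{i\sim j,\ i\ne j}E(I_iI_j).$$

For $i\ne j$, the product $I_iI_j$ vanishes unless $\|p_i-p_j\|>3\ell h-2h/r$. In that case the restrictions of $Y$ to $M(p_i,h/r)$ and $M(p_j,h/r)$ are independent. By (6.10), every term in the two sums is therefore at most $r^Ch^{2d}$. The total is at most $r^Ch^d\to0$. □

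We can now prove the second main result. Write $S_n=\sqrt{nh_n^{d+2}}\,D_{n,h_n}$, $\beta_n=\beta_{n,h_n}$, and
$$\Lambda_n(u)=\gamma\frac{r^d}{h_n^d}\int_M\Pr\Big\{\sup_{f\in\mathcal F}|\langle V_f(p),Z_p\rangle+\beta_nBf(p)|>u\Big\}d\mu(p).$$

**Theorem 6.3.** *Let the assumptions of Section 3 and* (S) *hold. Suppose that*
$$h_n\ge a_n,\qquad nh_n^{d+2s-2}\log n\to0,\qquad\beta_n/r\to\lambda\in[0,\infty),$$
*and that*
$$R:=\sup_{f,p}\big(\|V_f(p)\|+\lambda|Bf(p)|\big)>\lambda\sup_{f,p}|Bf(p)|.\tag{6.11}$$
*Then*
$$\sup_{u\in\mathbf R}\big|\Pr\{S_n\le u\}-e^{-\Lambda_n(u)}\big|\to0.\tag{6.12}$$
*If $\lambda=0$, condition (6.11) says only that $\sigma>0$. In that case, with $u_n$ solving $\Lambda_n(u_n)=1$,*
$$\Pr\Big\{\frac r\sigma(S_n-u_n)\le x\Big\}\to\exp(-e^{-x}),\qquad x\in\mathbf R.\tag{6.13}$$

*Proof.* The assumptions give $h_n\le b_n$ for large $n$. By (4.3), $S_n-S_n'=o(1/r)$ almost surely, where
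$$S_n'=\sup_{f,p}\Big|\Big\langle V_f(p),\frac{\xi_{n,h}(p)}{\sqrt{\kappa\rho(p)}}\Big\rangle+\beta_nBf(p)\Big|.$$
Choose $\epsilon>0$ with $R-\epsilon>\lambda\sup|Bf|$, and let $\mathcal I_n=[(R-\epsilon)r,(R+\epsilon)r]$. For $u$ within distance $1$ of $\mathcal I_n$ define
$$N_{n,u}(p,z)=\sup_{f\in\mathcal F}\max_\pm\frac{\pm r\langle V_f(p),z\rangle}{u\mp\beta_nBf(p)}.$$
For large $n$ the denominators lie between $cr$ and $Cr$. The fields $V_f$ are uniformly Lipschitz and the functions $Bf$ uniformly $\alpha$-Hölder, so these gauges are admissible along any choice of such $u$.

The inequality $N_{n,u}(p,z)\le r$ is equivalent to $\sup_f|\langle V_f(p),z\rangle+\beta_nBf(p)|\le u$. Thus $\Lambda[N_{n,u}]=\Lambda_n(u)$, and $\{S_n'\le u\}$ is the event in Proposition 6.2 for the gauges $N_{n,u}$.

For these gauges,
$$\nu_n=\sup_{f,p}\frac{r\|V_f(p)\|}{u-\beta_n|Bf(p)|}.$$
By the definition of $R$, for large $n$ this is at least $1+c$ at the left endpoint of $\mathcal I_n$ and at most $1-c$ at the right endpoint. By (6.7), $\Lambda_n$ tends to $\infty$ at the left endpoint and to $0$ at the right endpoint. It is nonincreasing, and it is continuous on $\mathcal I_n$ by (6.6). So for each $t>0$ and all large $n$ there is $u_n(t)$ with $\Lambda_n(u_n(t))=t$, and every solution lies in $\mathcal I_n$.

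Changing $u_n(t)$ by $o(1/r)$ multiplies the gauge by $1+o(r^{-2})$. Hence (6.8) and Proposition 6.2 give
$$\Pr\{S_n\le u_n(t)\}\to e^{-t}\qquad\text{for every }t>0.$$
Both functions of $u$ in (6.12) are nondecreasing with values in $[0,1]$. Taking finitely many $t$ such that the numbers $e^{-t}$ form a fine partition of $[0,1]$ proves (6.12).

Let $\lambda=0$. Since $\epsilon$ can be arbitrarily small, $u_n/r\to\sigma$, and all the denominators at $u=u_n$ are $(1+o(1))\sigma r$. Therefore
$$N_{n,u_n+\sigma x/r}=\big(1-(x+o(1))r^{-2}\big)N_{n,u_n}.$$
By (6.8), $\Lambda_n(u_n+\sigma x/r)\to e^{-x}$, and (6.13) follows from (6.12). □

The centering has a closed form in the two most common situations.

**Corollary 6.4.** *In Theorem 6.3 assume also that $nh_n^{d+6}\log n\to0$, which is automatic if $s\le4$. Then*
$$\Pr\Big\{r\Big(\frac{S_n}\sigma-r\Big)-\log\big(C_*r^{\,j}\big)\le x\Big\}\to\exp(-e^{-x})$$
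*in each of the following cases.*

(a) *For every $p$, the set $\{V_f(p):f\in\mathcal F\}$ is the ball of radius $\sigma$ in $T_pM$. Then*
$$j=2d-2,\qquad C_*=\frac{2^{1-d/2}\gamma\,\mu(M)}{\Gamma(d/2)}.$$

(b) *$\mathcal F=\{f\}$, and $\|V_f\|$ attains its maximum at finitely many points $p_i$. Near each of them $\log\|V_f\|$ is twice continuously differentiable, with negative definite Hessian $-H_i$ at $p_i$. Then*
$$j=-1,\qquad C_*=\gamma(2\pi)^{d/2}\sqrt{2/\pi}\,\sum_i(\det H_i)^{-1/2}.$$

*Proof.* Let $u=\sigma(r+y/r)$ with $y=O(\log r)$, so that $e^{-u^2/2\sigma^2}\sim h^de^{-y}$. Since $\beta_n=o(1/r)$, the value $\Lambda_n(u)$ lies between the values of the same expression without $B$ at two levels $u\pm o(1/r)$. So we may drop $B$.

In case (a), $\Lambda_n(u)\sim\gamma\mu(M)(r/h)^d\bar F(u/\sigma)$. In case (b), the integrand is $2\Pr\{Z_1>u/\|V_f(p)\|\}$, and Laplace's method shows that its integral is asymptotic to
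$$\sqrt{2/\pi}\;r^{-1}h^de^{-y}\,(2\pi)^{d/2}r^{-d}\sum_i(\det H_i)^{-1/2}.$$
In both cases $\Lambda_n(u)\sim C_*r^{\,j}e^{-y}$. Now apply (6.12). □

**Remark 6.1.** Case (a) holds for uniform sampling and the linear functions $x\mapsto\langle v,x\rangle$, $\|v\|\le1$. It also holds for any larger class that is bounded in $C^s$ and has $\|\nabla f\|\le1$. When $j\ne0$, the corollary shows that $D_{n,h_n}/R_{n,h_n}-1$ is of exact order $\log\log n/\log n$ in probability. So this factor in (5.4) cannot be improved.

**Remark 6.2.** If $s>4$, Theorem 6.3 allows bandwidths of the optimal order $(\log n/n)^{1/(d+6)}$, for which $\lambda>0$. Condition (6.11) then holds, for example, if $\lambda\sup|Bf|<\sigma$. It holds for every $\lambda$ if $\sup|Bf|$ is attained at a pair $(f,p)$ with $\nabla f(p)\ne0$.

**Remark 6.3.** Two cases are not settled here. Discontinuous kernels are covered by Theorem 5.2 but not by Theorem 6.3, since (6.5) requires smoothness. Also, when $s\le4$ and $h^{s-2}$ is not small compared with $\varepsilon_{n,h}$, formula (5.4) gives only an upper bound.

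## References

[1] Akwei, B., Rogers, L. G. and Teplyaev, A. (2025). Distributional convergence of the empirical Laplacians with integral kernels on domains with boundaries. arXiv:2503.05633.

[2] Aldous, D. (1989). *Probability Approximations via the Poisson Clumping Heuristic.* Springer.

[3] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* **17** 9–25.

[4] Bae, E. and Polonik, W. (2026). Kernel smoothing on manifolds. arXiv:2601.16777.

[5] Belkin, M. and Niyogi, P. (2008). Towards a theoretical foundation for Laplacian-based manifold methods. *J. Comput. System Sci.* **74** 1289–1308.

[6] Bickel, P. J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. *Ann. Statist.* **1** 1071–1095.

[7] Calder, J. and García Trillos, N. (2022). Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs. *Appl. Comput. Harmon. Anal.* **60** 123–175.

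[8] Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* **45** 2309–2352.

[9] Einmahl, U. and Mason, D. M. (2000). An empirical process approach to the uniform consistency of kernel-type function estimators. *J. Theoret. Probab.* **13** 1–37.

[10] Einmahl, U. and Mason, D. M. (2005). Uniform in bandwidth consistency of kernel-type function estimators. *Ann. Statist.* **33** 1380–1403.

[11] Giné, E. and Guillou, A. (2002). Rates of strong uniform consistency for multivariate kernel density estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **38** 907–921.

[12] Giné, E. and Koltchinskii, V. (2006). Empirical graph Laplacian approximation of Laplace–Beltrami operators: Large sample results. In *High Dimensional Probability*, IMS Lecture Notes Monogr. Ser. **51** 238–259. arXiv:math/0612777.

[13] Guérin, H., Nguyen, D.-T. and Tran, V. C. (2022). Strong uniform convergence of Laplacians of random geometric and directed kNN graphs on compact manifolds. arXiv:2212.10287.

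[14] Hein, M., Audibert, J.-Y. and von Luxburg, U. (2007). Graph Laplacians and their convergence on random neighborhood graphs. *J. Mach. Learn. Res.* **8**. arXiv:math/0608522.

[15] Piterbarg, V. I. (1996). *Asymptotic Methods in the Theory of Gaussian Processes and Fields.* Amer. Math. Soc.

[16] Qiao, W. (2020). Extremes of locally stationary Gaussian and chi fields on manifolds. arXiv:2005.07185.

[17] Singer, A. (2006). From graph to manifold Laplacian: the convergence rate. *Appl. Comput. Harmon. Anal.* **21** 128–134.
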